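\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}\newcommand{\be}{\mathbf e}
\newcommand{\bD}{\mathbf D}\newcommand{\bE}{\mathbf E}\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}\newcommand{\bN}{\mathbf N}
\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}
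\newcommand{\bom}{\boldsymbol\omega}\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bPsi}{\boldsymbol\Psi}\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\levi}{\boldsymbol\varepsilon}
\newcommand{\sD}{\mathscr D}\newcommand{\sH}{\mathscr H}
\newcommand{\sV}{\mathscr V}\newcommand{\sY}{\mathscr Y}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}
\newcommand{\ga}[1]{|#1|_{\mathcal K}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Micro-polar electrorheological fluids]{Weak solutions for unsteady micro-polar electrorheological fluids with arbitrary shear exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

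\begin{abstract}
We prove that the unsteady system for micro-polar electrorheological fluids in a bounded three-dimensional Lipschitz domain has a global weak solution for every shear exponent $p>1$ and all data of finite energy. So far $p>6/5$ was required. For $p\ne6/5$ the solution satisfies the strong energy inequality. For $p=6/5$ the energy inequality holds up to an arbitrarily small prescribed error. Above $6/5$ the exponent may also be variable and merely measurable. The proofs combine monotonicity, convex integration and a div-curl lemma for Young measures.
\end{abstract}

\maketitle

\section{Introduction}

We consider the system
\begin{equation}\label{system}
\begin{aligned}
\partial_t\bv+\Div(\bv\otimes\bv)-\Div\bS+\nabla\pi&=\mathbf f&&\text{in }\Omega_T,\\
\Div\bv&=0&&\text{in }\Omega_T,\\
\partial_t\bom+\Div(\bom\otimes\bv)-\Div\bN&=\boldsymbol\ell-\levi:\bS&&\text{in }\Omega_T,
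\end{aligned}
\end{equation}
together with the conditions
\begin{equation}\label{data}
\bv=\bom=\mathbf 0\quad\text{on }(0,T)\times\partial\Omega,\qquad
\bv(0)=\bv_0,\quad\bom(0)=\bom_0\quad\text{in }\Omega .
\end{equation}
It governs an incompressible micro-polar electrorheological fluid \cite{ER} in a bounded Lipschitz domain $\Omega\subset\R^3$, where $\Omega_T=(0,T)\times\Omega$ and $T<\infty$. The unknowns are the velocity $\bv$, the micro-rotation $\bom$ and the pressure $\pi$, and $\levi$ is the Levi-Civita tensor. The forces $\mathbf f,\boldsymbol\ell$ and the electric field $\bE$ are given. The stress $\bS$ depends on $\bE$, on $\bD=(\nabla\bv)^{\rm sym}$ and on $\bR=(\nabla\bv)^{\rm skew}+\levi\cdot\bom$. The couple stress $\bN$ depends on $\bE$ and $\nabla\bom$. A simple example is
\begin{align*}
\bS&=(1+|\bE|^2)(1+|\bD|)^{p-2}\bD+|\bE|^2(1+|\bR|)^{p-2}\bR,\\
\bN&=(1+|\bE|^2)(1+|\nabla\bom|)^{p-2}\nabla\bom .
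\end{align*}

B\"aumle and R\r u\v zi\v cka \cite{BR} obtained weak solutions of \eqref{system}, \eqref{data} for constant $p>6/5$ by means of the Lipschitz truncations of \cite{DRW,BDS}. The steady problem is treated in \cite{ERW,KR}. The bound $p>6/5$ is the condition for $W^{1,p}$ to embed compactly into $L^2$, and it is also the limit of the classical theory without micro-rotation \cite{DRW}. For that simpler model on the torus and $p<6/5$, Burczak, Modena and Sz\'ekelyhidi \cite{BMS} constructed Leray--Hopf solutions for special data. For arbitrary data they constructed solutions without any energy inequality. Their method does not reach the energy class at $p=6/5$. For variable exponents the unsteady results known to us need at least $\inf p>9/5$; see the overview in \cite[Section 1.1.1]{BK} and, for exponents discontinuous in time, \cite{BGSW}.

We remove the restriction on $p$ and add no hypothesis to those of \cite{BR}. Our main result, Theorem~\ref{main}, gives a weak solution for every $p\in(1,\infty)$ and all data. For $p\ne6/5$ it satisfies the strong energy inequality. For $p=6/5$ we fall short of the exact energy inequality: we obtain it up to an error $\sigma(t)>0$ which can be prescribed at will. In addition, Theorem~\ref{easy} covers all bounded measurable exponents with $\inf p>6/5$.

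The closest result in spirit is the recent theorem of Demmel and Wiedemann \cite{DW}, by which the Euler equations on the torus have an admissible solution for every datum. They gain energy by a convex combination with a restarted subsolution, and then mollify. Convex combinations do not respect a nonlinear stress, and mollification does not respect a boundary. We use instead a second flow which absorbs the mismatch of the stresses; monotonicity gives the resulting error a favourable sign (Proposition~\ref{gain}). Subsolutions and their generalized energy go back to De Lellis and Sz\'ekelyhidi \cite{DS}. The idea of cancelling a stress by the time average of a single travelling vortex is due to Bru\`e, Colombo and Kumar \cite{BCK}; see \cite{NW} for three dimensions.

Section~\ref{sec:prelim} contains the setting and the tools. Among them is a div-curl lemma which takes the place of the Lipschitz truncation. It settles the case $p>6/5$ in Section~\ref{sec:easy}. In Section~\ref{sec:approx} we construct and modify subsolutions for $p\le6/5$, and in Section~\ref{sec:main} we turn them into solutions.

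\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and function spaces}
The letters $c,C$ stand for positive constants. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and product of $L^2(\Omega)$. The unknowns and the data are combined into $\bu=(\bv,\bom)$, $\bu_0=(\bv_0,\bom_0)$ and $\bF=(\mathbf f,\boldsymbol\ell)$. For $\bz\in\R^6$, the vector of its first three components is $\bz^\flat$. Let
\[
\sD=\{\bphi\in C_0^\infty(\Omega;\R^6):\Div\bphi^\flat=0\}.
\]
Its closure in $L^2$ is $\sH$, and its closure in $W^{1,r}\cap L^2$ is $\sV_r$. The subscript in $C_w$ indicates weak continuity. Let $\mathbb M\subset\R^{6\times3}$ consist of the matrices with symmetric upper block, and let $\bxi\mapsto\bxi^\circ$ be the orthogonal projection onto $\mathbb M$. Put $\cL\bu=(\nabla\bv+\levi\cdot\bom,\nabla\bom)\in\R^{6\times3}$, and let $\cL^*\bG$ be the functional $\bphi\mapsto\int_\Omega\bG:\cL\bphi$. By the inequalities of Korn and Poincar\'e,
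\begin{equation}\label{korn}
\|\nabla\bu\|_r\simeq\|\cL\bu\|_r\simeq\|(\cL\bu)^\circ\|_r=\|(\nabla\bu)^\circ\|_r\qquad(\bu\in\sV_r,\ 1<r<\infty).
\end{equation}

For $\bM\in L^1(\Omega;\mathbb M)$ let $[\bM]$ be the functional $\bphi\mapsto\int_\Omega\bM:\nabla\bphi$ on $\sD$. These functionals, with the quotient norm of $L^1$, form a Banach space $\sY$. The convective term is $Q(\bu)=[\bu\otimes\bu^\flat]$. The map $Q:L^2\to\sY$ is Lipschitz on bounded sets. Let $\cK\subset\sY$ be the closed convex hull of the functionals
\[
[\alpha\,\bz\otimes\bz^\flat],\qquad|\bz|=1,\quad0\le\alpha\in C_0^\infty(\Omega),\quad\textstyle\int_\Omega\alpha=1 .
\]
It contains $0$, and we set $\ga g=\inf\{e>0:g\in e\cK\}$.

\begin{lemma}\label{spaceY}
For $1<r<\infty$ we have $\sV_r^*\hookrightarrow\sY$, and $\sH\hookrightarrow\sY$ is compact and dense. The function $\ga\cdot$ is sublinear, and
\[
\|g\|_\sY\le\ga g\le C\|g\|_\sY,\qquad\ga{Q(\bu)}\le\|\bu\|^2 .
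\]
\end{lemma}

\begin{proof}
The first embedding follows from \eqref{korn} and the Hahn--Banach theorem. The embedding $\sH\hookrightarrow\sV_2^*$ is compact, and $[\bM]\in\sH$ for smooth compactly supported $\bM$. The lower bound for $\ga g$ is clear. The bound for $Q$ is clear for step functions and extends by density. Finally, complete $\bM\in\mathbb M$ by a zero block to a symmetric $6\times6$ matrix, add $2|\bM|\mathbf I$ and diagonalize. This gives $\bM+2|\bM|\binom{\mathbf I}{\mathbf 0}=\sum_j\bz_j\otimes\bz_j^\flat$ with $\sum_j|\bz_j|^2\le C|\bM|$. The added term vanishes on $\sD$. Hence $\ga{[\bM]}\le C\|\bM\|_1$ for step functions, and then in general.
\end{proof}

Let $\theta\in[0,1]$, $\bu=(1-\theta)\bu_1+\theta\bu_2$ and $Q(\bu)+g=(1-\theta)(Q(\bu_1)+g_1)+\theta(Q(\bu_2)+g_2)$. Then $g=(1-\theta)g_1+\theta g_2+\theta(1-\theta)Q(\bu_1-\bu_2)$, and therefore
\begin{equation}\label{convex}
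\|\bu\|^2+\ga g\le(1-\theta)\big(\|\bu_1\|^2+\ga{g_1}\big)+\theta\big(\|\bu_2\|^2+\ga{g_2}\big).
\end{equation}

\subsection{The stress tensors and the electric field}
Let $p=p(\bE)$ be a Borel function with values in $[p^-,p^+]\subset(1,\infty)$. For constant $p$ the following hypotheses are those of \cite{BR}. They are in force throughout.

\begin{assumption}\label{assSN}
The functions $\bS(\bD,\bR,\bE)$ and $\bN(\bL,\bE)$ are continuous. For symmetric $\bD$, skew-symmetric $\bR$ and all $\bL$, $\bE$,
\begin{align*}
\bS:\bD&\ge c(1+|\bE|^2)(|\bD|^p-C),&|\bS^{\rm sym}|&\le C(1+|\bE|^2)(1+|\bD|^{p-1}),\\
\bS:\bR&\ge c|\bE|^2(|\bR|^p-C),&|\bS^{\rm skew}|&\le C|\bE|^2(1+|\bR|^{p-1}),\\
\bN:\bL&\ge c(1+|\bE|^2)(|\bL|^p-C),&|\bN|&\le C(1+|\bE|^2)(1+|\bL|^{p-1}).
\end{align*}
For $\bE\ne\mathbf0$ the maps $\bD+\bR\mapsto\bS$ and $\bL\mapsto\bN$ are strictly monotone.
\end{assumption}

\begin{assumption}\label{assE}
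We have $\bE\in L^\infty(\Omega_T)$ and $\bE\neq\mathbf0$ almost everywhere. The data satisfy $\bu_0\in\sH$ and $\bF\in L^{(p^-)'}(\Omega_T)$.
\end{assumption}

For $\bxi=(\bD+\bR,\bL)$ put $\cA(\bxi)=\cA(t,x,\bxi)=(\bS,\bN)$, and let $A\bu=\cL^*\cA(\cL\bu)$. For almost all $(t,x)$ the map $\cA$ is continuous and strictly monotone, and
\begin{equation}\label{growth}
|\cA(\bxi)|\le C(1+|\bxi|)^{p-1},\qquad\cA(\bxi):\bxi\ge c|\bxi^\circ|^p-C .
\end{equation}
More precisely,
\begin{equation}\label{coercive}
\cA(\bxi):\bxi\ge c\big(|\bxi^\circ|^p+|\bE|^2|\bxi|^p+|\cA(\bxi)|^{p'}\big)-C .
\end{equation}
For a function $\bu$ on a time interval with left end point $a$ we define the energy
\[
\cE_\bu(t)=\frac12\|\bu(t)\|^2+\int_a^t\!\!\int_\Omega d(\bu),\qquad d(\bu)=\cA(\cL\bu):\cL\bu-\bF\cdot\bu .
\]
By \eqref{korn} and \eqref{growth},
\begin{equation}\label{dlower}
\int_\Omega d(\bu)\ge c\|\nabla\bu\|_{p^-}^{p^-}-C\big(1+\|\bF\|_{(p^-)'}^{(p^-)'}\big).
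\end{equation}
An upper bound for $\cE_\bu$ thus controls $\bu$ in $L^\infty(\sH)\cap L^{p^-}(\sV_{p^-})$.

\begin{definition}\label{defweak}
A \emph{weak solution} of \eqref{system}, \eqref{data} is a function $\bu\in C_w([0,T];\sH)\cap L^{p^-}(0,T;\sV_{p^-})$ with $d(\bu)\in L^1(\Omega_T)$, $\bu(0)=\bu_0$ and
\begin{equation}\label{equation}
\partial_t\bu+A\bu=Q(\bu)+\bF\qquad\text{in }L^1(0,T;\sY).
\end{equation}
It satisfies the \emph{strong energy inequality} if $\cE_\bu(t)\le\cE_\bu(s)$ for all $t\in[s,T]$, both for $s=0$ and for almost every $s\in(0,T)$.
\end{definition}

Testing \eqref{equation} gives, for all $\bphi\in C_0^\infty([0,T)\times\Omega;\R^6)$ with $\Div\bphi^\flat=0$,
\[
\int_{\Omega_T}-\bu\cdot\partial_t\bphi+\cA(\cL\bu):\cL\bphi-\bu\otimes\bv:\nabla\bphi=\int_{\Omega_T}\bF\cdot\bphi+\int_\Omega\bu_0\cdot\bphi(0).
\]
This is the weak formulation used in \cite{BR}. We shall often use a consequence of the Arzel\`a--Ascoli theorem: a sequence which is bounded in $L^\infty(\sH)$ and has equi-integrable time derivatives in $L^1(\sY)$ is relatively compact in $C(\sY)$. A convergent subsequence then converges weakly in $\sH$ at every time.

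\subsection{Auxiliary results}
In the next two lemmas $p$ is constant, and $\cA$ may be any monotone Carath\'eodory function with \eqref{growth}. Then
\begin{equation}\label{shift}
\langle A(\by+\bz),\bz\rangle\ge c\|\nabla\bz\|_p^p-C\big(1+\|\nabla\by\|_p^p\big).
\end{equation}
The first lemma is the standard existence theorem for monotone parabolic equations; see \cite[Chapter 2]{Lions} or \cite[Chapter 8]{Roub}. The term $\kappa\bz$ is removed by an integrating factor.

\begin{lemma}\label{solver}
Let $\by\in L^p(a,b;\sV_p)$, $f\in L^{p'}(a,b;\sV_p^*)$, $0\le\kappa\in L^\infty(a,b)$ and $\bz_0\in\sH$. There is a unique $\bz\in C([a,b];\sH)\cap L^p(a,b;\sV_p)$ with $\bz(a)=\bz_0$ and
$\partial_t\bz+A(\by+\bz)+\kappa\bz=f$.
The equation may be tested with $\bz$.
\end{lemma}

Next we include the convective term, up to an error which is small uniformly in time.

\begin{lemma}\label{approx}
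Let $\by,f,\bz_0$ be as above, let $\theta\in C([a,b])$ be positive, and let $\epsilon>0$. There are $\bz\in C_w([a,b];\sH)\cap L^p(a,b;\sV_p)$ and $h\in L^\infty(a,b;\sY)$ such that
\begin{enumerate}
\item[(i)] $\bz(a)=\bz_0$, $\ \partial_t\bz+A(\by+\bz)=f+h$, and $\|h-Q(\bz)/\theta\|_\sY\le\epsilon$ a.e.;
\item[(ii)] $t\mapsto\frac12\|\bz(t)\|^2+\int_a^t\langle A(\by+\bz)-f,\bz\rangle$ is nonincreasing;
\item[(iii)] on an open set of full measure, $\bz$ is continuous in $\sH$ and $h$ is locally constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider all pairs $(\bz,h)$ with these properties on some interval $[a,\tau]$, $\tau\le b$, ordered by extension. By (ii) and \eqref{shift} they are uniformly bounded in $L^\infty(\sH)\cap L^p(\sV_p)$. The union of a chain therefore has a weak limit at its right end point, and (ii) persists there by lower semicontinuity. By Zorn's lemma there is a maximal pair. Suppose that its end point is $\tau<b$, and put $\bz_1=\bz(\tau)$ and $h_1=Q(\bz_1)/\theta(\tau)$.

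We claim that there is $h\in\sH$ with $\|h-h_1\|_\sY<\epsilon$ and either $h=0$ or $(h,\bz_1)<0$. If $\bz_1\in\sV_4$, then $h_1\in\sH$ and $(h_1,\bz_1)=0$, and we take $h=h_1-\delta\bz_1$ with small $\delta>0$. If $\bz_1\notin\sV_4$, then by reflexivity the form $(\cdot,\bz_1)$ on $\sH$ is unbounded with respect to the norm of $\sV_4^*$. In this case we approximate $h_1$ by an element of $\sH$. We then add an element which is small in $\sV_4^*$ and has a sufficiently negative product with $\bz_1$.

Starting from $\bz_1$, solve the equation in (i) with this constant $h$ by Lemma~\ref{solver}. By continuity, $\|h-Q(\bz)/\theta\|_\sY<\epsilon$ and $(h,\bz)\le0$ on a short interval after $\tau$. This contradicts maximality.
\end{proof}

The following lemma allows perturbations which are small only in $L^1$, and its exponent may change from point to point. Related elliptic statements are found in \cite{DHM,CDM}. The scaling in the proof is the one used for the Lipschitz truncation in \cite{DRW}. For Young measures we refer to \cite{Mu}.

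\begin{lemma}[Div-curl lemma]\label{divcurl}
Let $O\subset\R^{1+3}$ be open and bounded, and $1<s\le2$. Suppose that $\Div(\bu^k)^\flat=0$ and
\[
\partial_t\bu^k=\Div(\bG^k+\bM^k)+(-\nabla\pi^k,\mathbf b^k)
\]
in the sense of distributions on $O$. Let $\bu^k,\bM^k\to\mathbf0$ in $L^1(O)$, let $\nabla\bu^k,\bG^k\rightharpoonup\mathbf0$ in $L^s(O)$, and let $\mathbf b^k$ be bounded in $L^s(O)$. Let $(\nabla\bu^k,\bG^k)$ generate the Young measure $\nu$. Then the following holds at almost every point of $O$: if $\langle\nu,|\bxi|^q+|\bG|^{q'}\rangle<\infty$ for some $q\in[s,s']$, then $\langle\nu,\bG:\bxi\rangle=0$.
\end{lemma}

\begin{proof}
Let $\mu>0$. For compactly supported $\bH\in L^2(\R^4;\R^{6\times3})$ let $\cS\bH$ be the solution, vanishing for very negative times, of
\[
\partial_t\bphi-\mu\Delta\bphi+(\nabla\pi,\mathbf0)=\Div\bH,\qquad\Div\bphi^\flat=0\qquad\text{in }\R^4,
\]
and put $\cT=\nabla\cS$. Plancherel's theorem gives
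\begin{equation}\label{plancherel}
\mu\int|\cT\bH|^2=-\int\bH:\cT\bH .
\end{equation}
For $\mu=1$, the operator $\cS$ is the convolution with $\nabla\bK$, where $\bK$ consists of the Oseen tensor and the heat kernel. We have $\bK=0$ for $t<0$, and $|\partial_t^i\nabla^j\bK|\le C(|x|+\sqrt t)^{-3-j-2i}$ for $t>0$ \cite{Sol}. Hence $\nabla^2\bK$ satisfies H\"ormander's condition for the parabolic metric. Indeed, for a shift of size $\varrho$ the jump at $t=0$ contributes at most $C\varrho^2\int_{|x|>\varrho}|x|^{-5}dx\le C$. By the Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{Stein}, duality and a dilation of $t$, the operator $\cT$ is of weak type $(1,1)$, and
\begin{equation}\label{CZ}
\|\cT\bH\|_{L^r}\le C_r\mu^{-1}\|\bH\|_{L^r}\qquad(1<r<\infty).
\end{equation}

Fix $r\in(1,s)$ and a cube $\cC\Subset O$. After a mollification with sufficiently small radii, which does not change $\nu$, all functions are smooth near $\overline\cC$. Put $\bH^k=1_\cC(\bG^k-\mu\nabla\bu^k)$. We first show that
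\begin{equation}\label{ek}
\be^k:=1_\cC\nabla\bu^k-\cT\bH^k\to\mathbf0\qquad\text{in }L^r(\R^4).
\end{equation}
Since $\nabla\bK$ is locally integrable, $\bz^k=\bu^k-\cS(\bH^k+1_\cC\bM^k)$ tends to zero in $L^1(\cC)$. Its last three components solve the heat equation in $\cC$ with right-hand side $\mathbf b^k$. Its first three components are solenoidal and have a caloric curl. Interior estimates for the heat and Laplace equations give $\nabla\bz^k\to\mathbf0$ in $L^1_{\rm loc}(\cC)$. By the weak type estimate, $\cT(1_\cC\bM^k)\to\mathbf0$ in measure. So $\be^k\to\mathbf0$ in measure on $\cC$. Outside $\overline\cC$ the kernel representation shows that $\be^k\to\mathbf0$ pointwise, with $|\be^k|\le C(|x|+|t|^{1/2})^{-5}$ near infinity. Since $\be^k$ is bounded in $L^s$, \eqref{ek} follows.

Now let $\lambda,\lambda'>0$ and $\mu=\lambda'/\lambda$. Split $\bxi=\bxi_1+\bxi_2$ and $\bG=\bG_1+\bG_2$, where $\bxi_1=\min\{1,\lambda/|\bxi|\}\bxi$ and $\bG_1=\min\{1,\lambda'/|\bG|\}\bG$. Apply this to $\bxi=1_\cC\nabla\bu^k$ and $\bG=1_\cC\bG^k$, and put $\bXi=\cT(\bG_1-\mu\bxi_1)$. By \eqref{plancherel} and the definition of $\be^k$,
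\[
\int\bG_1:\bxi_1=\int(\bG_1+\mu\bXi):(\bxi_1-\bXi),\qquad
\bxi_1-\bXi=\be^k-\bxi_2+\cT(\bG_2-\mu\bxi_2).
\]
We use H\"older's inequality and \eqref{CZ}, let $k\to\infty$, and shrink $\cC$ to a Lebesgue point. This yields, almost everywhere,
\[
|\langle\nu,\bG_1:\bxi_1\rangle|\le C\lambda\lambda'
\Big\langle\nu,\Big|\frac{\bxi_1}\lambda\Big|^{r'}+\Big|\frac{\bG_1}{\lambda'}\Big|^{r'}\Big\rangle^{\frac1{r'}}
\Big\langle\nu,\Big|\frac{\bxi_2}\lambda\Big|^{r}+\Big|\frac{\bG_2}{\lambda'}\Big|^{r}\Big\rangle^{\frac1r}.
\]
Outside one null set this holds for all rational $\lambda,\lambda'$, and by continuity for all $\lambda,\lambda'$. Choose $\lambda'=\lambda^{q-1}$, so that $\lambda\lambda'=\lambda^q=(\lambda')^{q'}$, and let $\lambda\to\infty$. Since $r<q,q'<r'$, the first bracket is $O(\lambda^{-q})$ and the second is $o(\lambda^{-q})$. The left-hand side tends to $|\langle\nu,\bG:\bxi\rangle|$.
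\end{proof}

\begin{corollary}\label{stable}
Let $\bu^k$ be bounded in $L^\infty(a,b;\sH)\cap L^{p^-}(a,b;\sV_{p^-})$, and let $d(\bu^k)$ be bounded in $L^1$. Suppose that $\bu^k\to\bu$ in $L^2(a,b;\sH)$ and
\[
\partial_t\bu^k+A\bu^k=Q(\bu^k)+\bF+g^k,\qquad g^k\to0\ \text{ in }L^1(a,b;\sY).
\]
Then $\bu^k\to\bu$ in $C([a,b];\sY)$, $\nabla\bu^k\to\nabla\bu$ in measure, and $\bu$ solves \eqref{equation} on $(a,b)$. Moreover $d(\bu)\in L^1$, and
$\int_s^t\int_\Omega d(\bu)\le\liminf_k\int_s^t\int_\Omega d(\bu^k)$ for $a\le s\le t\le b$.
\end{corollary}

\begin{proof}
Put $s_0=\min\{p^-,(p^+)'\}$. By \eqref{coercive} we may assume that $\cA(\cL\bu^k)\rightharpoonup\widehat\cA$ in $L^{s_0}$ and that $\cL\bu^k$ generates a Young measure $\nu$. By \eqref{coercive} and $\bE\ne\mathbf0$, the moment $\langle\nu,|\bxi|^p+|\cA(\bxi)|^{p'}\rangle$ is finite almost everywhere. The limit $\bu$ solves \eqref{equation} with $\cL^*\widehat\cA$ in place of $A\bu$. The functionals $Q(\bu^k)-Q(\bu)+g^k$ are represented by matrix fields tending to zero in $L^1$. Hence Lemma~\ref{divcurl} applies to $\bu^k-\bu$ and $\bG^k=\cA(\cL\bu^k)-\widehat\cA$, with $q=p(\bE(t,x))$. Since $\bom^k\to\bom$ strongly and $\nu$ has barycentre $\cL\bu$, it gives
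\[
\big\langle\nu,(\cA(\bxi)-\cA(\cL\bu)):(\bxi-\cL\bu)\big\rangle=\big\langle\nu,(\cA(\bxi)-\widehat\cA):(\bxi-\cL\bu)\big\rangle=0 .
\]
By strict monotonicity $\nu$ is a Dirac mass. So $\cL\bu^k\to\cL\bu$ in measure and $\widehat\cA=\cA(\cL\bu)$. The last assertion follows from Fatou's lemma.
\end{proof}

Our last tool produces a prescribed stress by means of one small, rapidly moving plug of fluid.

\begin{lemma}\label{plug}
For every $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. Let $I$ be a compact interval, $e>0$ and $\ga{g_0}\le e$. Then there are smooth functions $\bw_n$ on $I\times\R^3$, with $\bw_n(t)\in\sD$ and $\bw_n=\mathbf0$ at the end points of $I$, such that for all $t\in I$
\begin{enumerate}
\item[(i)] $\ga{\partial_t\bw_n-Q(\bw_n)+g_0}\le\eta e$;
\item[(ii)] $\|\bw_n\|^2\le(1+\eta)e$, and $\int_I\|\bw_n\|^2\ge(1-\eta)e|I|$;
\item[(iii)] $\|\nabla\bw_n\|_{6/5}^2\le C_\eta e$, and $\sup_I\|\nabla\bw_n\|_r\to0$ for $r<6/5$.
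\end{enumerate}
\end{lemma}

\begin{proof}
By the scaling $\bw\mapsto\sqrt e\,\bw(\sqrt e\,t)$ we may assume $e=1$, so that $g_0\in\cK$. It suffices to prove (i) and (ii) with $O(\eta)$ in place of $\eta$, where the implied constants depend only on $\Omega$.

\emph{Step 1: the profile.} There is $\phi\in C_0^\infty(\R^3;[0,1])$ with
\[
\textstyle\int\phi=1,\qquad\|\phi-\phi^2\|_{L^1}\le\eta,\qquad\|\nabla\partial_1\Delta^{-1}\phi\|_{L^2}\le\eta .
\]
Indeed, mollify the indicator function of a unit cube, and replace $x$ by $(\Lambda^{-2}x_1,\Lambda x_2,\Lambda x_3)$. The last norm tends to zero as $\Lambda\to\infty$, by Plancherel's theorem and dominated convergence.

Given a unit vector $\bz\in\R^6$, rotate $\phi$ so that its first axis is parallel to $\bz^\flat$, and put $\phi_\epsilon=\epsilon^{-3}\phi(\cdot/\epsilon)$. Fix $\chi\in C_0^\infty(B_1)$ equal to $1$ near $0$. For $l>0$ let $\psi_\epsilon=\chi(\cdot/l)\,(-\Delta)^{-1}\phi_\epsilon$. Then $-\Delta\psi_\epsilon=\phi_\epsilon-\gamma_\epsilon$ with $\int\gamma_\epsilon=1$. As $\epsilon\to0$, $\gamma_\epsilon$ converges in $C_0^\infty(B_l)$ to $\gamma=l^{-3}\bar\gamma(\cdot/l)$, where $\bar\gamma$ depends only on $\chi$. The field
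\[
\bPsi=(\phi_\epsilon-\gamma_\epsilon)\bz+\big(\nabla(\bz^\flat\cdot\nabla\psi_\epsilon),\mathbf0\big)
\]
is supported in $B_l$ and satisfies $\Div\bPsi^\flat=0$. Terms with a derivative of $\chi$ stay bounded as $\epsilon\to0$. So, for fixed $l$ and $1<r\le2$, the Calder\'on--Zygmund inequality gives
\begin{equation}\label{profile}
\epsilon^{\frac32}\|\bPsi-\phi_\epsilon\bz\|\le\eta+o(1),\qquad
\epsilon^{\frac32}\|\nabla\bPsi\|_r\le C(\eta,r)\,\epsilon^{\frac3r-\frac52}+o(1).
\end{equation}

\emph{Step 2: the parameters.} Fix $\zeta\in C_0^\infty((0,1);[0,1])$ with $\int\zeta^2\ge1-\eta$, and let $Z(s)=\int_0^s\zeta$. Up to an error $\eta$, the functional $g_0$ is a finite convex combination of functionals $[\alpha_i\,\bz_i\otimes\bz_i^\flat]$. Choose $L>0$ such that the supports of the $\alpha_i$ have distance more than $2L$ from $\partial\Omega$, and translations by at most $L$ change each $\alpha_i$ by at most $\eta$ in $L^1$. Then choose $l\le L$ with $\|\alpha_i*\gamma-\alpha_i\|_1\le\eta$ and $l^{1/4}\|\zeta'\|_\infty\le\eta L$. Put
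\[
k(y,\bz,s)=\zeta(s)^2\big[\gamma(\cdot-y-LZ(s)\bz^\flat)\,\bz\otimes\bz^\flat\big].
\]
Then $\int\alpha_i(y)\int_0^1k(y,\bz_i,s)\,ds\,dy$ differs from $[\alpha_i\,\bz_i\otimes\bz_i^\flat]$ by $O(\eta)$. Passing to Riemann sums with equal weights and repetitions, we find pairs $(y_j,\bz_j)$, $j=1,\dots,J$, such that
\[
\bar k:=\frac1J\sum_{j=1}^J\int_0^1k(y_j,\bz_j,s)\,ds=g_0+O(\eta).
\]

\emph{Step 3: the motion.} Divide $I$ into $nJ$ intervals of length $\tau$, define $\epsilon$ by $\tau=L\epsilon^{3/2}$, and assign the pairs $(y_j,\bz_j)$ to these intervals cyclically. On an interval $[t_0,t_0+\tau]$ with the pair $(y,\bz)$ let
\[
s=(t-t_0)/\tau,\qquad X=y+LZ(s)\bz^\flat,\qquad\bw(t)=\epsilon^{3/2}\zeta(s)\,\bPsi(\cdot-X).
\]
Then $\dot X=\epsilon^{-3/2}\zeta\bz^\flat$. Gradients in the first three components vanish on $\sD$. Hence, omitting the translation by $X$,
\[
\partial_t\bw=\frac{\zeta'}L(\phi_\epsilon-\gamma_\epsilon)\bz+\zeta^2\big[(\phi_\epsilon-\gamma_\epsilon)\,\bz\otimes\bz^\flat\big]\qquad\text{in }\sY .
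\]
The function $\phi_\epsilon-\gamma_\epsilon$ has mean zero, bounded $L^1$-norm and support in $B_l$. By Morrey's inequality the first term is $O(\eta)$ in $\sV_4^*$. By \eqref{profile} and $\|\epsilon^3\phi_\epsilon^2-\phi_\epsilon\|_1\le\eta$ we have $Q(\bw)=\zeta^2[\phi_\epsilon\,\bz\otimes\bz^\flat]+O(\eta)$ for large $n$. Therefore
\[
\partial_t\bw-Q(\bw)=-k_n+O(\eta),\qquad k_n(t):=k(y,\bz,s).
\]

\emph{Step 4: the corrector.} The function $k_n$ is $J\tau$-periodic with mean $\bar k$. Its values lie in a compact subset of $\sH$ which does not depend on $n$. Let $P$ be an orthogonal projection of $\sH$ onto a finite-dimensional subspace of $\sD$ which moves the points of this set by at most $\eta$. Define
\[
\bw_n(t)=\bw(t)+\int_{\min I}^tP(k_n-\bar k).
\]
The integral vanishes at both end points of $I$ and is $O(\tau)$ in $C^1(\overline\Omega)$. Thus $\partial_t\bw_n-Q(\bw_n)=-\bar k+O(\eta)$, which is (i). Assertions (ii) and (iii) follow from \eqref{profile} and $1-\eta\le\int\phi^2\le1$.
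\end{proof}

\section{The easy case $p>\frac65$}\label{sec:easy}

\begin{theorem}\label{easy}
Let Assumptions \ref{assSN} and \ref{assE} hold with a possibly variable exponent such that $6/5<p^-\le p^+<\infty$. Then \eqref{system}, \eqref{data} has a weak solution which satisfies the strong energy inequality.
\end{theorem}

\begin{proof}
Let $q=\max\{p^+,2\}$. The function $\cA(\bxi)+\frac1k|\bxi|^{q-2}\bxi$ is monotone and satisfies \eqref{growth} with the constant exponent $q$. Apply Lemma~\ref{approx} to it with $\by=\mathbf0$, $f=\bF$, $\bz_0=\bu_0$, $\theta=1$ and $\epsilon=1/k$. We obtain $\bu^k$ for which $\cE_{\bu^k}(t)+\frac1k\int_0^t\|\cL\bu^k\|_q^q$ is nonincreasing. The added stress is therefore $O(k^{-1/q})$ in $L^{q'}(\Omega_T)$. So $\bu^k$ solves \eqref{equation} up to an error $g^k$ which tends to zero in $L^{q'}(0,T;\sY)$.

By \eqref{coercive} and \eqref{dlower}, the sequence has the bounds required in Corollary~\ref{stable}, and $\partial_t\bu^k$ is bounded in $L^{q'}(0,T;\sY)$. Since $\sV_{p^-}$ embeds compactly into $\sH$, the Aubin--Lions lemma gives a subsequence with $\bu^k\to\bu$ in $L^2(0,T;\sH)$. By Corollary~\ref{stable}, $\bu$ is a weak solution. For a further subsequence, $\bu^k(s)\to\bu(s)$ in $\sH$ for $s=0$ and for almost every $s$. For such $s$ and all $t\ge s$ we get
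\begin{equation}\label{strong}
\limsup_k\frac12\|\bu^k(t)\|^2+\int_s^t\!\!\int_\Omega d(\bu)\le\frac12\|\bu(s)\|^2 .
\end{equation}
Since $\bu^k(t)\rightharpoonup\bu(t)$, the strong energy inequality follows.
\end{proof}

\section{Approximate solutions for $1<p\le\frac65$}\label{sec:approx}

In this section $p\in(1,\frac65]$ is constant and $a\in[0,T)$.

\begin{definition}
A \emph{subsolution} on $[a,T]$ is a pair consisting of $\bu\in C_w([a,T];\sH)\cap L^p(a,T;\sV_p)$ and $g\in L^\infty(a,T;\sY)$ such that
\[
\partial_t\bu+A\bu=Q(\bu)+\bF+g .
\]
We also require that $\bu$ and $g$ are continuous, in $\sH$ and $\sY$ respectively, on an open subset of $(a,T)$ of full measure, called the \emph{regular set}. The \emph{generalized energy} of the pair is $\cG=\cE_\bu+\frac12\ga g$.
\end{definition}

The first proposition converts a lack of compactness into a gain of energy.

\begin{proposition}\label{gain}
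Let $(\bu^k,g^k)$ be subsolutions on $[a,T]$ such that $\cE_{\bu^k}$ is nonincreasing and $g^k\to0$ in $L^\infty(a,T;\sY)$. Suppose that $\bu^k\to\bu$ in $C([a,T];\sY)$, that $\frac12\|\bu^k(a)\|^2\to\beta$, and that $\int_a^t\|\bu^k-\bu\|^2\to\Delta(t)$ uniformly in $t$. Then there are subsolutions $(\tilde\bu^k,\tilde g^k)$ with $\tilde\bu^k(a)=\bu^k(a)$ and
\[
\tilde\cG^k\le\beta-\frac{\Delta}{8T}+o(1)\qquad\text{uniformly a.e.\ in }(a,T).
\]
\end{proposition}

\begin{proof}
Let $\theta(t)=\frac12+\frac{t-a}{4T}$ and $\vartheta=1-\theta$. Apply Lemma~\ref{approx} with $\epsilon=1/k$ and
\[
\by=\vartheta\bu^k,\qquad f=\vartheta A\bu^k+\theta\bF+\dot\theta\bu,\qquad\bz_0=\tfrac12\bu^k(a).
\]
Write the result as $\bz=\theta\bw$, and put $\tilde\bu=\vartheta\bu^k+\theta\bw$. Adding the equations gives
\[
\partial_t\tilde\bu+A\tilde\bu=\bF+\vartheta\big(Q(\bu^k)+g^k\big)+h+\dot\theta(\bu-\bu^k),\qquad\|h-\theta Q(\bw)\|_\sY\le1/k .
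\]
Hence $\tilde\bu$ is part of a subsolution $(\tilde\bu,\tilde g)$. By \eqref{convex},
\begin{equation}\label{mix}
\|\tilde\bu\|^2+\ga{\tilde g}\le\vartheta\|\bu^k\|^2+\theta\|\bw\|^2+o(1).
\end{equation}
The energy inequalities for $\bu^k$ and $\bz$ and the product rule yield, in the sense of measures,
\begin{align*}
\frac d{dt}\frac\vartheta2\|\bu^k\|^2&\le\vartheta\langle\bF-A\bu^k,\bu^k\rangle-\frac{\dot\theta}2\|\bu^k\|^2,\\
\frac d{dt}\frac\theta2\|\bw\|^2&\le\langle\theta\bF+\vartheta A\bu^k-A\tilde\bu,\bw\rangle+\dot\theta(\bu,\bw)-\frac{\dot\theta}2\|\bw\|^2 .
\end{align*}
The last two terms together are at most $\frac{\dot\theta}2\|\bu\|^2$. Since $\bw-\bu^k=(\tilde\bu-\bu^k)/\theta$ and $\bw-\tilde\bu=\vartheta(\bw-\bu^k)$, the viscous terms satisfy
\[
\vartheta\langle A\bu^k,\bu^k\rangle+\langle A\tilde\bu-\vartheta A\bu^k,\bw\rangle
=\langle A\tilde\bu,\tilde\bu\rangle+\frac\vartheta\theta\langle A\tilde\bu-A\bu^k,\tilde\bu-\bu^k\rangle
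\ge\langle A\tilde\bu,\tilde\bu\rangle .
\]
We add the two inequalities, integrate, and use \eqref{mix}. This gives
\[
\tilde\cG(t)\le\frac12\|\bu^k(a)\|^2-\frac1{8T}\int_a^t\big(\|\bu^k\|^2-\|\bu\|^2\big)+o(1).
\]
The integral converges uniformly to $\Delta(t)$, because $\bu^k\rightharpoonup\bu$ at every time.
\end{proof}

No single member of such a sequence need obey the energy bound near $t=a$. We therefore glue members with larger and larger index as $t\downarrow a$.

\begin{proposition}\label{glue}
Let $\beta\in C([a,T])$, and let $\sigma:(a,T]\to(0,\infty)$ be nondecreasing. Let $(\bu^k,g^k)$ be subsolutions with $\bu^k(a)\rightharpoonup\bu_a$ and $\cG^k\le\beta+o(1)$ uniformly a.e. Then there is a subsolution $(\bu,g)$ with $\bu(a)=\bu_a$ and $\cG\le\beta+\sigma$ a.e.

If moreover $g^k\to0$ in $L^\infty(a,T;\sY)$, and $K\ge0$ is measurable and locally bounded on $(a,T]$, we can also achieve $\int_a^tK\ga g^{3/5}\le\sigma(t)$ for all $t$.
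\end{proposition}

\begin{proof}
We may assume that $\bu^k$ converges in $C([a,T];\sY)$ and that the measures
\[
m^k=\big(1+\|\nabla\bu^k\|_p^p+\|\bF\|_{p'}^{p'}\big)\,dt,\qquad d^k=\Big(\int_\Omega d(\bu^k)\Big)\,dt
\]
converge weakly on $[a,T]$ to measures $m$ and $\bar d$. We have $|d^k|\le Cm^k$, and $\bar d(\{a\})\ge0$ by \eqref{dlower}.

\emph{Step 1: one transition.} Let $s\in(a,T)$ with $m(\{s\})=0$, and let $\delta\in(0,1)$. Choose $s<s'<s''<T$ with
\[
m([s,s''])<\delta,\qquad m([s,s'])<\delta^2(s''-s')^2 .
\]
Here $s''$ can be taken as close to $s$ as we like. Let $\chi$ increase linearly from $0$ to $1$ on $[s,s']$ and equal $1$ afterwards. For large $j,k$ put $\by=(1-\chi)\bu^j+\chi\bu^k$. By Lemma~\ref{solver} there is $\bz$ on $[s,s'')$ with $\bz(s)=\mathbf0$ and
\[
\partial_t\bz+A(\by+\bz)+\kappa\bz=(1-\chi)A\bu^j+\chi A\bu^k,\qquad\kappa(t)=\frac{1_{\{t>s'\}}}{s''-t}.
\]
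Testing with $\bz$ and using \eqref{shift} gives
\[
\|\bz(t)\|^2+\int_s^t\|\nabla\bz\|_p^p\le C(m^j+m^k)([s,t]).
\]
For $t>s'$ we have $\by=\bu^k$, so monotonicity gives $\|\bz(t)\|\le\|\bz(s')\|\frac{s''-t}{s''-s'}$. Hence $\bz(s'')=\mathbf0$ and $\|\bz\|+\|\kappa\bz\|\le C\delta$. The function $\bu=\by+\bz$ joins $\bu^j(s)$ to $\bu^k(s'')$, and
\[
\partial_t\bu+A\bu=\bF+(1-\chi)\big(Q(\bu^j)+g^j\big)+\chi\big(Q(\bu^k)+g^k\big)+\dot\chi(\bu^k-\bu^j)-\kappa\bz .
\]
For large $j,k$ the last two terms are $O(\delta)$ in $\sY$. By \eqref{convex} we obtain a subsolution on $[s,s'']$ with
\begin{equation}\label{transition}
\|\bu\|^2+\ga g\le\max_{i=j,k}\big(\|\bu^i\|^2+\ga{g^i}\big)+C\delta,\qquad
\int_s^{s''}\!\!\Big(\|\nabla\bu\|_p^p+\int_\Omega|d(\bu)|\Big)\le C\delta .
\end{equation}

\emph{Step 2: concatenation.} Choose $T=s_0>s_1>\dots\downarrow a$ such that $m(\{s_n\})=0$ for $n\ge1$. Put $J_n=[s_n,s_{n-1}]$ and $\delta_n=2^{-n}\epsilon\,\sigma(s_n)$ with small $\epsilon>0$. On $J_n$ we use $(\bu^{k_n},g^{k_n})$, except that at the left end of $J_n$ we insert the transition from $\bu^{k_{n+1}}$ to $\bu^{k_n}$ with $\delta=\delta_n$. We take $k_n\ge n$ so large that:
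\begin{itemize}
\item both transitions involving $\bu^{k_n}$ are possible, and $\cG^{k_n}\le\beta+\delta_n$;
\item on $[a,s_n]$ and on $[a,s_{n-1}]$ the masses of $m^{k_n}$ and $d^{k_n}$ differ from those of $m$ and $\bar d$ by at most $\delta_n$.
\end{itemize}
The resulting function lies in $L^p(a,T;\sV_p)$ and tends weakly to $\bu_a$ as $t\downarrow a$. Summing over the intervals to the left of $s_n$, we get for $i\in\{k_n,k_{n+1}\}$
\[
\int_a^{s_n}\!\!\int_\Omega d(\bu)\le\bar d((a,s_n])+C\sum_{j>n}\delta_j\le d^i([a,s_n])+C\sum_{j\ge n}\delta_j .
\]
Together with \eqref{transition} this gives $\cG\le\beta+C\sum_{j\ge n}\delta_j\le\beta+C\epsilon\sigma$ on $J_n$.

For the last assertion, note that $\ga g$ is bounded independently of these choices, by \eqref{transition}. We take the transition intervals so short, and then the $k_n$ so large, that $\int_{J_n}K\ga g^{3/5}\le\delta_n$.
\end{proof}

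Finally we reduce $g$ on one interval. The viscous error of the perturbation is small only after integration in time. We remove it by solving a monotone equation.

\begin{proposition}\label{step}
For every $\eta\in(0,\frac14]$ there is $K_\eta\ge1$ with the following property. Let $(\bu,g)$ be a subsolution, $I$ a compact interval in its regular set, $e,\delta>0$ and $\ga{g_0}\le e$. Then there is a subsolution $(\tilde\bu,\tilde g)$ which equals $(\bu,g)$ before $I$, whose regular set is that of $(\bu,g)$ without the end points of $I$, and which satisfies:
\begin{enumerate}
\item[(a)] on $I$ we have $\ga{\tilde g-g+g_0}\le\eta e$, $\ \|\tilde\bu\|^2\le\|\bu\|^2+(1+\eta)e$ and $\|\tilde\bu-\bu\|^2\le2e$; moreover $\int_I(\|\tilde\bu\|^2-\|\bu\|^2)\ge(1-\eta)e|I|$;
\item[(b)] after $I$ we have $\|\tilde\bu-\bu\|+\|\tilde g-g\|_\sY\le\delta$;
\item[(c)] $\|d(\tilde\bu)-d(\bu)\|_{L^1((a,T)\times\Omega)}$ is at most $\delta$ if $p<\frac65$, and at most $K_\eta e^{3/5}|I|+\delta$ if $p=\frac65$.
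\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bw_n$ be given by Lemma~\ref{plug} with $\eta/2$, extended by zero in time. Put $\bxi=\cL\bu$ and $\bxi_n=\cL(\bu+\bw_n)$. Then $\bxi_n$ is bounded in $L^p$ and converges to $\bxi$ in measure.

Consider $\cA(\bxi_n)-\cA(\bxi)$. Its restriction to $\{|\cL\bw_n|\le1+|\bxi|\}$ tends to zero in $L^{p'}$ by dominated convergence. The remaining part is bounded by $C|\cL\bw_n|^{p-1}$. Since $2(p-1)<1$, it tends to zero in $L^\infty(I;L^2(\Omega))$. Mollifying this part in time, we find $\bH_n\to\mathbf0$ in $C(I;L^2(\Omega))$, extended by zero, such that
\[
\bG_n:=\cA(\bxi_n)-\cA(\bxi)-\bH_n\to\mathbf0\qquad\text{in }L^{p'}.
\]
Let $\bz_n$ vanish up to the time $\min I$, and afterwards solve (Lemma~\ref{solver})
\[
\partial_t\bz_n+A(\bu+\bw_n+\bz_n)=A\bu+\cL^*\bH_n .
\]
By \eqref{shift}, $\bzeta_n=\cL\bz_n$ is bounded in $L^p$. With $r_n=(\cA(\bxi_n+\bzeta_n)-\cA(\bxi_n)):\bzeta_n\ge0$ we have
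\[
\frac12\|\bz_n(t)\|^2+\int_a^t\!\!\int_\Omega r_n=-\int_a^t\!\!\int_\Omega\bG_n:\bzeta_n .
\]
Hence $\bz_n\to\mathbf0$ in $C([a,T];\sH)$ and $r_n\to0$ in $L^1$.

We put $\tilde\bu=\bu+\bw_n+\bz_n$ and
\[
\tilde g=g+Q(\bu)+\partial_t\bw_n+\cL^*\bH_n-Q(\tilde\bu).
\]
This is a subsolution with the stated regular set. The set $\bu(I)$ is compact in $L^2$, while $\bw_n(t)$ is bounded in $L^2$ and tends to zero in $L^1$, uniformly in $t$. So $|\bu||\bw_n|\to0$ in $C(I;L^1(\Omega))$. Consequently, uniformly in time,
\[
\tilde g=g+\partial_t\bw_n-Q(\bw_n)+o(1),\qquad\|\tilde\bu\|^2=\|\bu\|^2+\|\bw_n\|^2+o(1).
\]
This proves (a) and (b) for large $n$.

For (c) we first note that $\bzeta_n\to\mathbf0$ in measure. Indeed, where $|\bzeta_n|\ge\epsilon$, monotonicity shows that $r_n$ does not increase if $\bzeta_n$ is replaced by $\epsilon\bzeta_n/|\bzeta_n|$. Where also $\bxi_n\to\bxi$, the new expression is bounded away from zero, by continuity and strict monotonicity. Next, \eqref{growth} and Young's inequality give, for every $\epsilon>0$,
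\[
c|\bzeta_n^\circ|^p\le r_n+\epsilon|\bzeta_n|^p+C_\epsilon(1+|\bxi_n|)^p .
\]
We integrate this over $\{|\bzeta_n|>1\}$, whose measure tends to zero. On the complement $\bzeta_n\to\mathbf0$ in $L^p$. By \eqref{korn} we get $\|\bzeta_n\|_{L^p}^p\le C\|\cL\bw_n\|_{L^p}^p+o(1)$.

Where $|\cL(\tilde\bu-\bu)|\le1+|\bxi|$, the difference of $\cA(\cL\tilde\bu):\cL\tilde\bu$ and $\cA(\bxi):\bxi$ tends to zero in $L^1$ by dominated convergence. Elsewhere it is at most $C|\cL(\tilde\bu-\bu)|^p$. Since also $\tilde\bu\to\bu$ in $L^p$, we conclude that
\[
\|d(\tilde\bu)-d(\bu)\|_{L^1}\le C\|\cL\bw_n\|_{L^p}^p+o(1).
\]
Now (c) follows from Lemma~\ref{plug}(iii).
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{theorem}[Main Theorem]\label{main}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and $T\in(0,\infty)$. Let Assumptions \ref{assSN} and \ref{assE} hold with a constant exponent $p\in(1,\infty)$. Then \eqref{system}, \eqref{data} has a weak solution $\bu=(\bv,\bom)$. Moreover:
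\begin{enumerate}
\item[(i)] If $p\ne\frac65$, it can be chosen to satisfy the strong energy inequality.
\item[(ii)] If $p=\frac65$, let $\sigma\in C([0,T])$ be any nondecreasing function with $\sigma(0)=0$ and $\sigma>0$ on $(0,T]$. Then $\bu$ can be chosen such that $\cE_\bu(t)\le\cE_\bu(0)+\sigma(t)$ for all $t\in[0,T]$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{easy} we may assume $p\le\frac65$. Lemma~\ref{approx} provides subsolutions $(\bu^k,g^k)$ on $[0,T]$ with $\bu^k(0)=\bu_0$, $\|g^k\|_\sY\le1/k$ and nonincreasing $\cE_{\bu^k}$.

We call a function on $(a,T)$ \emph{strictly positive} if its essential infimum over $(s,T)$ is positive for each $s>a$. We use Proposition~\ref{step} in the following way. Let a subsolution $(\bu,g)$ on $[a,T]$ and numbers $s>a$, $\delta>0$ be given. Choose finitely many disjoint compact intervals $I_i\subset(s,T)$ in the regular set which cover $(s,T)$ up to measure $\delta$. We take them of length at most $\delta$, and so short that $\cE_\bu$ and $g$ oscillate by at most $\delta$ on each. Let $t_i=\min I_i$. Given $e_i\ge\ga{g(t_i)}$, apply Proposition~\ref{step} on these intervals from left to right, with $g_0=g(t_i)$, with $e=e_i$, and with accuracy $\delta$ divided by the number of intervals. We call this a \emph{sweep}, and denote its result by $(\tilde\bu,\tilde g)$. Nothing changes before the time $s$. Below, $o(1)$ refers to $\delta\to0$ with all other parameters fixed.

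\emph{Step 1: the case $p<\frac65$, up to the loss of compactness.} For a subsequence, $\bu^k\to\bar\bu$ in $C([0,T];\sY)$ and $\int_0^t\|\bu^k-\bar\bu\|^2\to\Delta(t)$ uniformly. Let $a$ be the largest zero of the continuous nondecreasing function $\Delta$. If $a>0$, then $\bar\bu$ solves \eqref{equation} on $(0,a)$ by Corollary~\ref{stable}. As in the proof of Theorem~\ref{easy}, it satisfies \eqref{strong} for $s=0$ and almost all $s<a$, and for all $t\in[s,a]$. If $a=T$, we are done.

Let $a<T$. We may assume that $\frac12\|\bu^k(a)\|^2\to\beta$. It suffices to find a solution $\bu$ of \eqref{equation} on $[a,T]$ with $\bu(a)=\bar\bu(a)$ and
\begin{equation}\label{goal}
\cE_\bu(t)\le\beta\quad\text{for all }t,\qquad\cE_\bu(t)=\beta\quad\text{for almost all }t,
\end{equation}
where the energy is now counted from the time $a$. Indeed, by \eqref{strong} with $t=a$, the concatenation of $\bar\bu$ and $\bu$ then satisfies the strong energy inequality.

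\emph{Step 2: the case $p<\frac65$, continuation.} Apply Proposition~\ref{gain}, and then Proposition~\ref{glue} with $\beta-\Delta/(8T)$ in place of $\beta$ and with $\sigma=\Delta/(16T)$. We obtain a subsolution $(\bu,g)$ on $[a,T]$ with $\bu(a)=\bar\bu(a)$ for which $\beta-\cG$ is strictly positive. Put $\rho=\beta-\cE_\bu$. Then $\frac12\ga g\le\rho\le C$ by \eqref{dlower}.

Choose $s>a$ and $m>0$ with $\beta-\cG\ge m$ on the regular part of $(s,T)$. Perform a sweep with a fixed $\eta$ and
\[
e_i=2\rho(t_i)-m\ge\ga{g(t_i)}+m .
\]
Outside the intervals, $\cG$ changes by $o(1)$. On $I_i$, Proposition~\ref{step} gives
\begin{gather*}
\beta-\tilde\cG\ge\rho-\Big(\frac12+\eta\Big)e_i-o(1)\ge\frac m2-C\eta-o(1),\\
\int_{I_i}\tilde\rho\le\Big(\frac m2+C\eta+o(1)\Big)|I_i| .
\end{gather*}
Choose $s-a$, $m$, $\eta$ and $\delta$ small, in this order. Then $\beta-\tilde\cG$ is strictly positive, and
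\[
\int_a^T\tilde\rho\le\frac12\int_a^T\rho,\qquad
\int_a^T\|\tilde\bu-\bu\|^2+\|d(\tilde\bu)-d(\bu)\|_{L^1}\le C\int_a^T\rho .
\]
Iteration produces subsolutions $(\bu_n,g_n)$ with $\int\rho_n\le C2^{-n}$. So $\bu_n$ converges in $L^2(a,T;\sH)$, $d(\bu_n)$ converges in $L^1$, and $g_n\to0$ in $L^1(a,T;\sY)$. By Corollary~\ref{stable} the limit $\bu$ solves \eqref{equation}, has the right initial value, and $d(\bu_n)\to d(\bu)$. Thus $\cE_\bu=\beta$ almost everywhere. Weak continuity gives \eqref{goal}, and (i) is proved.

\emph{Step 3: the case $p=\frac65$.} Put $\beta=\frac12\|\bu_0\|^2$. By \eqref{dlower}, all subsolutions on $[0,T]$ with $\cG\le\beta+\sigma$ satisfy $\ga g\le C_0$ with one constant $C_0$. Choose a step function $\eta:(0,T]\to(0,\frac14]$, whose jumps accumulate only at $0$, with $2C_0\eta\le\sigma/4$. Let $K(t)=K_{\eta(t)}$, and define
\[
\Phi(t)=\cG(t)+2\eta(t)\ga{g(t)}+2\int_0^tK\ga g^{3/5},\qquad\mathcal J(g)=\int_0^TK\ga g^{3/5}.
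\]
Apply Proposition~\ref{glue} to $(\bu^k,g^k)$, with $\sigma/8$ in place of $\sigma$. It gives a subsolution with $\bu(0)=\bu_0$ for which $\beta+\sigma-\Phi$ is strictly positive.

Suppose that $\mathcal J(g)>0$. Perform a sweep with intervals on which $\eta$ is constant, using this value of $\eta$ and $e_i=\ga{g(t_i)}+\delta$. On $I_i$ we get $\ga{\tilde g}\le\eta e_i+o(1)$, and hence
\begin{align*}
\frac12\|\tilde\bu\|^2+\Big(\frac12+2\eta\Big)\ga{\tilde g}
&\le\frac12\|\bu\|^2+\Big(\frac12+\eta+2\eta^2\Big)e_i+o(1)\\
&\le\frac12\|\bu\|^2+\Big(\frac12+2\eta\Big)\ga g+o(1).
\end{align*}
Consider next the two time integrals in $\Phi(t)$. Apart from errors whose sum is $o(1)$, each interval $I_i$ to the left of $t$ changes their sum by at most
\[
K_\eta e_i^{3/5}|I_i|\,\big(1+2\eta^{3/5}-2\big)\le0,
\]
because $\eta^{3/5}\le4^{-3/5}<\frac12$. An interval containing $t$ contributes $o(1)$, since its length is at most $\delta$. So $\tilde\Phi\le\Phi+o(1)$ on $(s,T)$. Choose $s$ and then $\delta$ small. Then $\beta+\sigma-\tilde\Phi$ is strictly positive, and
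\[
\mathcal J(\tilde g)\le\frac12\mathcal J(g),\qquad\int_0^T\|\tilde\bu-\bu\|^2\le C\mathcal J(g).
\]
Here we used $\ga g\le C_0^{2/5}K\ga g^{3/5}$. Iteration gives subsolutions with $\cG_n\le\beta+\sigma$, such that $\bu_n$ converges in $L^2(0,T;\sH)$ and $g_n\to0$ in $L^1(0,T;\sY)$. By Corollary~\ref{stable} the limit is a weak solution with $\cE_\bu\le\beta+\sigma$ almost everywhere. By weak continuity this holds everywhere, which proves (ii).
\end{proof}

\begin{remark}
In all cases $\bu(t)\to\bu_0$ strongly in $L^2$ as $t\to0$. This follows from weak continuity and the energy bound.

The proofs also apply to the system without micro-rotation. One deletes the last three components and takes $\cL\bv=(\nabla\bv)^{\rm sym}$. For variable exponents, Lemma~\ref{divcurl} is then used with symmetric gradients, which only requires writing $\Delta\bv=2\Div(\nabla\bv)^{\rm sym}$ in its proof.
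\end{remark}

\begin{remark}
We do not know whether $\sigma=0$ is possible for $p=\frac65$ and all data. At this exponent, cancelling a stress of size $e$ costs dissipation at the rate $e^{3/5}$, and the gain in Proposition~\ref{gain} need not cover this. We also leave open the case of variable exponents with $p^-\le\frac65$.
\end{remark}

\end{document}
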